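\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\psh}{\mathrm{PSH}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\varepsilon}

\begin{document}
\parskip=6pt
\title{\bf Flat triangles and the principle of least action\\ in spaces of K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The velocity of a weak geodesic between two K\"ahler potentials has a distribution that does not depend on time. We prove that the distributions belonging to the sides of a geodesic triangle are always those of three functions $f$, $g$, $f+g$, and that in the limit every such triple occurs. This is a sharp form of Lempert's principle of least action. It yields the principle for every rearrangement invariant convex Lagrangian, with no continuity or energy hypothesis, as well as triangle inequalities for Lagrangians that are not convex. The results hold in every big class and for every prescribed singularity type of positive mass.
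\end{abstract}

\section{Introduction}

Fix a connected compact K\"ahler manifold $(X,\omega)$ of dimension $n\ge1$. Put $d^c=i(\bar\partial-\partial)/2$ and $\omega_u=\omega+dd^cu$, and let $\cH$ be the set of smooth $u$ with $\omega_u>0$. A tangent vector to $\cH$ at $u$ is a function on the measure space $(X,\omega_u^n)$, whose total mass $V$ is independent of $u$.

Suppose a Lagrangian $L$ is convex, depends only on the distribution of a tangent vector, and is strongly continuous, that is, continuous along uniformly bounded sequences that converge almost everywhere. Lempert \cite[Theorem 8.1]{L1} proved that weak geodesics of class $C^1$ then minimize $\int L(\dot u)\,dt$ among piecewise $C^1$ paths of bounded $\omega$--plurisubharmonic functions. This extended theorems of Calabi, Chen, and Darvas \cite{C,CC,D1}.

In the sequel \cite{L2} he attached to any two potentials $u,v$ of full Monge--Amp\`ere mass a decreasing function $\rho[u,v]$ on $(0,V)$, their rise. For $u,v\in\cH$ it is the decreasing rearrangement of the velocity of the weak geodesic that goes from $u$ to $v$ in unit time, which is the same at all times \cite{Be,D1}. In these terms the principle of least action amounts to
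\[
\int_0^\lambda\rho[u,w]\le\int_0^\lambda\rho[u,v]+\int_0^\lambda\rho[v,w],\qquad 0\le\lambda\le V.\tag{1.1}
\]
Section 10 of \cite{L2} extends the principle to lower semicontinuous convex Lagrangians on $L^1$ and to their finite energy classes. To our knowledge this is the most general version in the literature.

Inequality (1.1) would be obvious if the three rises were rearrangements of functions $f+g$, $f$, and $g$. Our main result is that they are, in spite of the curvature of $\cH$.

We prove this in each of the full mass classes $\cE=\cE(X,\theta,\phi)$ of Darvas, Di Nezza, and Lu. Here $\theta$ represents a big class and $\phi$ prescribes a singularity type of mass $V>0$; section 2 defines $\cE$ and the rise in it. The space studied in \cite{L2} is $\cE(X,\omega,0)\supset\cH$, and the result is new already in $\cH$. Let $\cM$ be the space of measurable functions $(0,V)\to\bR$, modulo null sets. We write $f\sim g$ if $f,g$ have the same distribution, $f^\star$ for the decreasing rearrangement of $f$, and $|A|$ for Lebesgue measure.

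\begin{thm}[See Theorem 4.3] % 1.1
For any $u_0,\dots,u_N\in\cE$ there are $f_0,\dots,f_N\in\cM$ such that
\[
f_i-f_{i-1}\sim\rho[u_{i-1},u_i]\quad\text{and}\quad f_i-f_0\sim\rho[u_0,u_i],\qquad i=1,\dots,N.
\]
\end{thm}

Call $L:\cM\to(-\infty,\infty]$ an invariant Lagrangian if $L(f)=L(g)$ whenever $f\sim g$. By the theorem, a broken geodesic and the geodesic between its ends can be copied into the vector space $\cM$ so that their actions are preserved, for all invariant Lagrangians at once. For convex ones this has the following consequence.

\begin{thm}[=Theorem 5.1, Principle of least action] % 1.2
Let $L$ be invariant and convex, $u:[0,T]\to\cE$ any map, and $v:[0,T]\to\cE$ the weak geodesic with the same endpoints. For each partition $0=t_0<\dots<t_N=T$
\[
\sum_{i=1}^N(t_i-t_{i-1})\,L\Big(\frac{\rho[u(t_{i-1}),u(t_i)]}{t_i-t_{i-1}}\Big)\ge T\,L\Big(\frac{\rho[u(0),u(T)]}T\Big),\tag{1.2}
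\]
with equality if $u=v$. If $L$ is strictly convex where it is finite, the right hand side is finite, and equality holds for all partitions, then $u=v$.
\end{thm}

Thus the sums in (1.2) increase under refinement. Their limit is the action of $u$; in the setting of \cite{L1} it equals $\int_0^TL(\dot u)\,dt$, see \cite[Theorem 10.1]{L1} and \cite[Section 10]{L2}. Theorem 6.1 below is a version in terms of the integral itself, and contains \cite[Theorem 8.1]{L1}. Uniqueness of minimizers was proved for Mabuchi's metric in \cite{D2}, and for piecewise $C^1$ paths of potentials with bounded Laplacian in \cite[Theorem 11.1]{L1}. For metrics of $L^p$ type in big classes or with prescribed singularities see \cite{G,T} and the references there.

Theorem 1.1 is strictly stronger than (1.1). For instance, it gives
\[
L(\rho[u,w])\le L(\rho[u,v])+L(\rho[v,w])\tag{1.3}
\]
for every invariant $L$ that is merely subadditive. The case $L(f)=\int\psi(|f|)$ with a concave weight $\psi$, in a K\"ahler class, is Darvas's triangle inequality \cite{D4}. Likewise, the Lidskii type inequality of \cite{DLR,DL} reduces to $f^p+g^p\le(f+g)^p$ for $f,g\ge0$ and $p\ge1$.

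Those inequalities have counterparts for eigenvalues of matrices, but (1.3) in general has none. Consider three decreasing functions with values $\pm2$, $\pm2$, and $\pm1$, each value taken on half of $(0,V)$. They are the spectra of Hermitian matrices $A,B,A+B$, and so they satisfy (1.1) and all of Horn's inequalities. Yet (1.3) with $L(f)=\int|\sin(\pi f/2)|$ shows that they are not even a limit of triples $\rho[u,v],\rho[v,w],\rho[u,w]$.

There are no further closed conditions on the rises that occur in Theorem 1.1:

\begin{thm}[See Theorem 7.1] % 1.3
Given $f_0,\dots,f_N\in\cM$, there are $u_0^l,\dots,u_N^l\in\cE$ such that $\rho[u_i^l,u_j^l]\to(f_j-f_i)^\star$ almost everywhere as $l\to\infty$, for all $i,j$. If $\cE=\cE(X,\omega,0)$, they can be chosen in $\cH$.
\end{thm}

The limit cannot be dispensed with (Proposition 7.3). Nor can Theorem 1.1 be extended to all six rises between four potentials. The systems of pairs to which it always extends are exactly the graphs without a $K_4$ minor (Theorem 4.3, Example 7.4).

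Our proofs use neither $\var$--geodesics nor Jacobi fields. We measure how the Monge--Amp\`ere mass of the envelope of three potentials is divided among the three contact sets. For two potentials, the link between contact sets and velocities is due to Darvas \cite{D2,D3}, see also \cite{DNL,L2}. We smooth the envelope by Berman's zero temperature method \cite{Bm}, see also \cite{GLZ}. The new point is that a certain third derivative of the smoothed energy has a sign.

Contents. Section 2 collects what we need from pluripotential theory and defines the rise. Section 3 contains the main computation, from which section 4 derives Theorem 1.1. Section 5 proves the principle of least action. Section 6 treats action as an integral, and extends the convexity theorem of \cite{L1} to $\cE$. Section 7 shows that the results are optimal.

\section{Contact masses and the rise}

Let $\theta$ be a smooth closed real $(1,1)$ form whose class is big. For $u\in\psh(\theta)$ denote by $\mu_u$ the non--pluripolar measure $(\theta+dd^cu)^n$ of \cite{BEGZ}, and call $\mu_u(X)$ the mass of $u$. Let $P(u_1,\dots,u_k)$ be the largest $\theta$--plurisubharmonic function below $u_1,\dots,u_k\in\psh(\theta)$, or $-\infty$ if there is none.

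Fix a model potential $\phi\in\psh(\theta)$ of mass $V>0$. This means that $\phi$ is the regularized supremum of all $u\in\psh(\theta)$ with $u\le0$ and $u\le\phi+O(1)$. Then
\[
\cE=\cE(X,\theta,\phi)=\{u\in\psh(\theta):u\le\phi+O(1),\ \mu_u(X)=V\}.
\]
We will use the following facts about $\theta$--plurisubharmonic functions; \cite{DDL4} is a general reference.

\begin{itemize}
\item[(P1)] Pluripolar sets are $\mu_u$--null. If $u=v$ on a set $\{\psi_1<\psi_2\}$, with $\psi_i$ quasi--plurisubharmonic, then $\mu_u=\mu_v$ there \cite{BEGZ}.
\item[(P2)] If $u\le v$, then $\mu_u\le\mu_v$ on $\{u=v\}$ \cite[Lemma 4.5]{DDL2}. Equality holds if $v$ is smooth \cite{DT}.
\item[(P3)] If $P=P(u_1,\dots,u_k)\not\equiv-\infty$, then $\mu_P$ is carried by $\bigcup_i\{P=u_i\}$ \cite[Chapter 2]{DDL4}.
\item[(P4)] If $u\le w+O(1)$, then $\mu_u(X)\le\mu_w(X)$ \cite{WN}. If also $v\le w+O(1)$, and $c=\mu_u(X)+\mu_v(X)-\mu_w(X)>0$, then $P(u,v)\not\equiv-\infty$ and its mass is $\ge c$ \cite[Section 5]{DDL3}. In particular $\cE$ is closed under $P$.
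\item[(P5)] Suppose $u^l\to u$ in capacity, and all have the same mass. If uniformly bounded quasicontinuous $\chi^l\ge0$ tend in capacity to a quasicontinuous $\chi$, then $\int\chi^l\,d\mu_{u^l}\to\int\chi\,d\mu_u$ \cite[Chapter 2]{DDL4}. Quasi--plurisubharmonic functions are quasicontinuous, and decreasing convergence among them implies convergence in capacity \cite[Chapter 9]{GZ}.
\item[(P6)] Let $u,v\in\cE$. If $u\ge v$ holds $\mu_u$--almost everywhere, it holds everywhere \cite[Proposition 3.11]{DDL1}. If $\mu_u=\mu_v$, then $u-v$ is constant \cite{DDL2}.
\end{itemize}

Consider $u_1,\dots,u_k\in\psh(\theta)$ with $P(u_1,\dots,u_k)\not\equiv-\infty$. For $a\in\bR^k$ set
\[
P_a=P(u_1+a_1,\dots,u_k+a_k),\qquad K_i(a)=\{P_a=u_i+a_i\},\qquad m_i(a)=\mu_{P_a}(K_i(a)).
\]
We call the $m_i$ contact masses. They depend only on the differences $a_i-a_j$. By (P4) all $P_a$ have the same mass $W$, and $W=V$ if the $u_i$ are in $\cE$. Call $a$ generic if $\mu_{u_i}(u_j-u_i=a_i-a_j)=0$ whenever $i\ne j$. This excludes only countably many values of each difference.

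\begin{lem} % 2.1
(a) $m_i(a)\le\mu_{u_i}(u_i+a_i\le u_j+a_j\text{ for all }j)$.

(b) $m_i(a)$ does not decrease if, for some $j\neq i$, we increase or omit $u_j+a_j$.

(c) $\sum_im_i(a)\ge W$, with equality for generic $a$. Hence for generic $a$, if numbers $m_i^l$ satisfy
\[
\limsup_{l\to\infty} m_i^l\le m_i(a)\ \text{ for all } i,\qquad\liminf_{l\to\infty}\sum_im_i^l\ge W,\tag{2.1}
\]
then $m_i^l\to m_i(a)$.

(d) If $u_i^l\in\psh(\theta)$ decrease to $u_i$ and each $P(u_1^l,\dots,u_k^l)$ has mass $W$, then the corresponding contact masses $m_i^l(a)$ tend to $m_i(a)$ for generic $a$.
\end{lem}

\begin{proof}
Part (a) is (P2) applied to $P_a\le u_i+a_i$. In (b) the new envelope $P'$ satisfies $P_a\le P'\le u_i+a_i$. The three agree on $K_i(a)$, and (P2) applies again. Part (c) follows from (P3), because by (P2) $\mu_{P_a}(K_i(a)\cap K_j(a))=0$ for generic $a$ and $i\neq j$.

In (d) the envelopes $P_a^l$ decrease to $P_a$. For $C>0$, (P5) gives
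\[
m_i^l(a)\le\int_Xe^{C(P_a^l-u_i^l-a_i)}\,d\mu_{P^l_a}\to\int_Xe^{C(P_a-u_i-a_i)}\,d\mu_{P_a}.
\]
The last integral tends to $m_i(a)$ as $C\to\infty$, so (2.1) holds.
\end{proof}

Now take $k=2$ and $(u_1,u_2)=(u,v)$ in $\cE$. By the lemma, $m_1(0,-\tau)$ is a decreasing function of $\tau$. Since $m_1\ge V-m_2$, part (a) gives
\[
\mu_v(v-u>\tau)\le m_1(0,-\tau)\le\mu_u(v-u\ge\tau).\tag{2.2}
\]
In particular, its limits at $-\infty$ and $\infty$ are $V$ and $0$. This justifies the next definition.

\begin{defn} % 2.2
The rise $\rho[u,v]$ is the decreasing, left continuous function $(0,V)\to\bR$ such that for almost every $\tau$
\[
|\{\rho[u,v]\ge\tau\}|=\mu_{P(u,v-\tau)}\big(P(u,v-\tau)=u\big).
\]
\end{defn}

In $\cE(X,\omega,0)$ this is Lempert's rise. Indeed, if $u,v\in\cH$ and $\xi$ is the initial velocity of the weak geodesic between them, then $\{\xi\ge\tau\}=\{P(u,v-\tau)=u\}$ by \cite[Lemma 3.17]{D3}. By (P2), therefore, $\rho[u,v]$ is the rearrangement of $\xi$ with respect to $\mu_u$. For general $u,v$ both notions are obtained as limits along decreasing sequences from $\cH$, by Lemma 2.1(d) and \cite[Theorem 1.2]{L2}.

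We write $\xi^{\star u}$ for the decreasing rearrangement of a function $\xi$ on $(X,\mu_u)$.

\begin{lem} % 2.3
If $u,v\in\cE$, then $(v-u)^{\star v}\le\rho[u,v]\le(v-u)^{\star u}$ and $\rho[v,u]\sim-\rho[u,v]$. Furthermore, $\rho[u,v]\ge0$ if and only if $u\le v$.
\end{lem}

\begin{proof}
The first claim restates (2.2), and the second restates that $m_1+m_2=V$ generically. If $u\le v$, the first claim gives $\rho[u,v]\ge0$. Conversely, if $\rho[u,v]\ge0$ and $\tau<0$, then $P=P(u,v-\tau)$ equals $u$ $\mu_P$--almost everywhere. By (P6) $u\le P\le v-\tau$, and we let $\tau\to0$.
\end{proof}

\section{A third derivative}

Everything in this section is smooth. Let $\sigma_1,\sigma_2,\sigma_3$ be positive volume forms on $X$. By Aubin and Yau \cite{Au,Y}, for each $a\in\bR^3$ there is a unique $w=w(a)\in\cH$ such that
\[
\omega_w^n=\sum_{i=1}^3e^{w-a_i}\sigma_i.\tag{3.1}
\]
The linearized equation is uniquely solvable, so $w$ depends smoothly on $a$ by the implicit function theorem. Write $\partial_i=\partial/\partial a_i$.

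\begin{thm} % 3.1
The functions $M_i(a)=\int_Xe^{w(a)-a_i}\sigma_i$ satisfy $\partial_2M_1=\partial_1M_2$ and $\partial_2\partial_3M_1\ge0$.
\end{thm}

The $M_i$ are the partial derivatives of the Monge--Amp\`ere energy of $w(a)$, whence the title of the section. The proof rests on an integral inequality of Hodge--Riemann type. In the sums over $i$ below, $j$ and $k$ stand for the two indices other than $i$.

\begin{lem} % 3.2
Let $n\ge2$, let $\Omega$ be a K\"ahler form, and let $h_i\in C^\infty(X)$ satisfy $h_1+h_2+h_3=1$. With $H_i=dd^ch_i$,
\[
\int_X\Big(h_1H_2\wedge H_3+\sum_{i=1}^3h_jh_kH_i^2\Big)\wedge\Omega^{n-2}\ge0.\tag{3.2}
\]
\end{lem}

\begin{proof}
Put $A=h_1H_2-h_2H_1$. Since $H_3=-H_1-H_2$,
\begin{align*}
\sum_ih_jh_kH_i^2&=h_2(1-h_2)H_1^2+h_1(1-h_1)H_2^2+2h_1h_2H_1\wedge H_2\\
&=h_2H_1^2+h_1H_2^2-A^2.
\end{align*}
Integration by parts gives
\[
\int_X(h_2H_1^2+h_1H_2^2)\wedge\Omega^{n-2}=\int_Xh_1H_2\wedge(H_1+H_2)\wedge\Omega^{n-2}=-\int_Xh_1H_2\wedge H_3\wedge\Omega^{n-2}.
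\]
So the left hand side of (3.2) is $-\int_XA^2\wedge\Omega^{n-2}$.

Consider the $(2,0)$ form $B=-\sqrt{-1}\,\partial h_1\wedge\partial h_2$. We have $dh_1\wedge d^ch_2-dh_2\wedge d^ch_1=B+\overline B$, the terms of type $(1,1)$ canceling. Therefore
\[
A+B+\overline B=d(h_1d^ch_2-h_2d^ch_1)
\]
is exact. By Stokes's theorem and comparison of types,
\[
0=\int_X(A+B+\overline B)^2\wedge\Omega^{n-2}=\int_XA^2\wedge\Omega^{n-2}+2\int_XB\wedge\overline B\wedge\Omega^{n-2}.
\]
The last integrand is nonnegative for any $(2,0)$ form $B$, and (3.2) follows.
\end{proof}

\begin{proof}[Proof of Theorem 3.1]
Let $\mu=\omega_w^n$ and $p_i=e^{w-a_i}\sigma_i/\mu$, so that $p_i>0$ and $\sum p_i=1$. For real $(1,1)$ forms $A,A'$ define functions $\tr A$ and $Q(A,A')$ by
\[
(\tr A)\,\mu=nA\wedge\omega_w^{n-1},\qquad Q(A,A')\,\mu=n(n-1)A\wedge A'\wedge\omega_w^{n-2},
\]
with $Q=0$ if $n=1$. If $A$ has eigenvalues $\lambda_r$ with respect to $\omega_w$, then
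\[
Q(A,A)=(\tr A)^2-\sum\lambda_r^2\le(\tr A)^2.\tag{3.3}
\]
The operator $\Delta=\tr dd^c$ is symmetric with respect to $\mu$.

Put $h_i=\partial_iw$, $H_i=dd^ch_i$, and $h_{23}=\partial_2\partial_3w$. Differentiating (3.1) once and twice, we find
\begin{gather*}
(1-\Delta)h_i=p_i,\tag{3.4}\\
(1-\Delta)h_{23}=Q(H_2,H_3)-h_2h_3+h_2p_3+h_3p_2.\tag{3.5}
\end{gather*}
By (3.4) and the maximum principle, $h_i>0$ and $\sum h_i=1$. Also,
\[
\partial_2M_1=\int_Xh_2p_1\,\mu=\int_Xh_2\,(1-\Delta)h_1\,\mu,
\]
which is symmetric in the two indices. This is the first claim.

Next, $\partial_2\partial_3M_1=\int_X(h_{23}+h_2h_3)p_1\,\mu$. Here $\int h_{23}p_1\,\mu=\int h_1(1-\Delta)h_{23}\,\mu$ by (3.4), so that (3.5) gives
\[
\partial_2\partial_3M_1=\int_Xh_1Q(H_2,H_3)\,\mu+\int_X\Big(\sum_ih_jh_kp_i-h_1h_2h_3\Big)\mu.\tag{3.6}
\]
We estimate the first integral by Lemma 3.2, then use (3.3) and $\tr H_i=h_i-p_i$:
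\[
\int_Xh_1Q(H_2,H_3)\,\mu\ge-\int_X\sum_ih_jh_kQ(H_i,H_i)\,\mu\ge-\int_X\sum_ih_jh_k(h_i-p_i)^2\,\mu.
\]
For $n=1$ this is trivially true. Finally, $\sum_i(h_i-2p_i)=-1$ implies
\[
\sum_ih_jh_k(h_i-p_i)^2=\sum_ih_jh_kp_i^2-h_1h_2h_3.
\]
Substituting in (3.6),
\[
\partial_2\partial_3M_1\ge\int_X\sum_ih_jh_k\,p_i(1-p_i)\,\mu\ge0.\qedhere
\]
\end{proof}

\section{Triangles and polygons}

The following is a precise version of the case $N=2$ of Theorem 1.1.

\begin{thm} % 4.1
Given $u_1,u_2,u_3\in\cE$ with contact masses $m_i$, there are $f_1=0,f_2,f_3\in\cM$ such that for almost every $a\in\bR^3$
\[
m_i(a)=|\{f_i+a_i\le f_j+a_j\text{ for all }j\}|,\qquad i=1,2,3.\tag{4.1}
\]
These functions satisfy $f_j-f_i\sim\rho[u_i,u_j]$ for all $i,j$.
\end{thm}

We will say that $(f_1,f_2,f_3)$ represents $(u_1,u_2,u_3)$. To find the $f_i$ we first transfer Theorem 3.1 to contact masses. These are monotone in each variable, hence measurable.

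\begin{lem} % 4.2
The contact masses of $u_1,u_2,u_3\in\cE$ satisfy, as distributions on $\bR^3$,
\[
\partial_2m_1=\partial_1m_2,\qquad\partial_2\partial_3m_1\ge0.\tag{4.2}
\]
\end{lem}

\begin{proof}
Property (4.2) survives bounded almost everywhere convergence of $m_1,m_2$. We pass to such a limit four times. In the first three steps $\theta=\omega$ is an arbitrary K\"ahler form; any $\omega$--plurisubharmonic function is then a decreasing limit of elements of $\cH$ \cite{BK}.

{\it Step 1: $u_1,u_2,u_3\in\cH$.} For $\beta>0$ let $w\in\cH$ solve
\[
\omega_w^n=\sum_ie^{\beta(w-u_i-a_i)}\omega_{u_i}^n,\qquad\text{and put}\qquad m_i^\beta(a)=\int_Xe^{\beta(w-u_i-a_i)}\omega_{u_i}^n.
\]
This is (3.1) for $\beta\omega$, $\beta w$, $\beta a$, and $\sigma_i=\beta^ne^{-\beta u_i}\omega_{u_i}^n$. So the $m_i^\beta$ satisfy (4.2).

At a maximum point of $w-u_i$ we have $\omega_w^n\le\omega_{u_i}^n$, which forces $w-u_i\le a_i$. Hence $w\le P_a$. By dominated convergence and (P2)
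\[
\limsup_{\beta\to\infty}m_i^\beta(a)\le\lim_{\beta\to\infty}\int_Xe^{\beta(P_a-u_i-a_i)}\omega_{u_i}^n=\mu_{u_i}(K_i(a))=m_i(a).
\]
As $\sum_im_i^\beta=\int_X\omega^n=W$, Lemma 2.1(c) gives $m_i^\beta\to m_i$ almost everywhere.

{\it Step 2: $u_1,u_2\in\cH$ and $u_3\in\psh(\omega)$ is arbitrary.} Let $u_3^l\in\cH$ decrease to $u_3$. The envelopes decrease to $P_a$, and so for $i=1,2$ the contact sets $K_i^l(a)$ decrease to $K_i(a)$. By (P2)
\[
m_i^l(a)=\mu_{u_i}(K_i^l(a))\to\mu_{u_i}(K_i(a))=m_i(a),\qquad i=1,2.
\]
The third contact mass need not converge to $m_3$, but it does not enter (4.2).

{\it Step 3: $u_i\in\psh(\omega)$, and $P(u_1,u_2,u_3)\not\equiv-\infty$ has the same mass as $u_3$.} Let $u_1^l,u_2^l\in\cH$ decrease to $u_1,u_2$. Since $P(u_1,u_2,u_3)\le P(u_1^l,u_2^l,u_3)\le u_3$, these three have the same mass. Lemma 2.1(d) and Step 2 give (4.2).

{\it Step 4: the general case.} Let $0<\var<V$. The volume $\mathrm{vol}(\theta)$ is the mass of a least singular $\theta$--plurisubharmonic function. Boucksom's version of Fujita approximation \cite[Theorem 1.4]{Bo}, see also \cite[Section 1]{BEGZ}, provides a modification $\pi:Y\to X$, a K\"ahler form $\Omega$ and an effective $\bR$--divisor $D$ on $Y$, and $\psi\in\psh(\theta)$, such that
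\[
\pi^*(\theta+dd^c\psi)=\Omega+[D],\qquad\mu_\psi(X)=\int_Y\Omega^n>\mathrm{vol}(\theta)-\var.
\]
By (P4), $\chi=P(u_1,u_2,u_3,\psi)$ has mass $\ge V-\var$. Choose $C>0$ so that $\mu_\chi(\chi+C<u_i)<\var$ for each $i$, and let $u_i'=P(u_i,\chi+C)$. Thus $\chi\le u_i'\le\chi+C$. Objects formed from the $u'_i$ will carry a prime.

The map $v\mapsto(v-\psi)\circ\pi$, with the image extended across $D$, is an order isomorphism from $\{v\in\psh(\theta):v\le\psi+O(1)\}$ onto $\psh(Y,\Omega)$. It therefore commutes with envelopes. Off proper analytic subsets, which are null by (P1), it matches Monge--Amp\`ere measures and contact sets. Since the $u_i'$ differ by bounded functions, Step 3 applies on $Y$. So the $m_i'$ satisfy (4.2).

It remains to compare $m_i'$ with $m_i$. We have $P_a'\le P_a\le u_i+a_i$, and on the part of $K_i'(a)$ where $u_i'=u_i$ the three agree. By (P2) this part contributes at most $m_i(a)$ to $m_i'(a)$. By (P2) and (P3), the rest contributes at most
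\[
\mu_{u_i'}(u_i'<u_i)=\mu_{u_i'}(u_i'=\chi+C<u_i)\le\mu_\chi(\chi+C<u_i)<\var.
\]
Hence $m_i'\le m_i+\var$, while $\sum m_i'\ge V-\var$. By Lemma 2.1(c), $m_i'\to m_i$ almost everywhere as $\var\to0$.
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
Let $S(s,t)=m_1(0,-s,-t)$, so that $m_1(a)=S(a_1-a_2,a_1-a_3)$. By Lemma 4.2, $\nu=\partial_s\partial_tS$ is a positive measure on $\bR^2$. By Lemma 2.1(a), $S\to0$ as either variable tends to $\infty$, uniformly in the other. The same estimate for $m_2,m_3$, together with $m_1\ge V-m_2-m_3$, shows that $S\to V$ as both variables tend to $-\infty$.

Mollifications of $S$ have the same limits. Integrating their mixed derivatives over quadrants, we see that $\nu(\bR^2)=V$ and
\[
S(s,t)=\nu\big([s,\infty)\times[t,\infty)\big)\qquad\text{almost everywhere.}
\]
Any Borel measure of mass $V$ on a Euclidean space is the image of Lebesgue measure on $(0,V)$ under a Borel map. Let $(f_2,f_3)$ be such a map for $\nu$, let $f_1=0$, and denote the right hand side of (4.1) by $\tilde m_i(a)$. We have shown that $m_1=\tilde m_1$ almost everywhere.

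The $\tilde m_i$ are almost everywhere the partial derivatives of the Lipschitz function
\[
a\mapsto\int_0^V\big(\min_i(f_i+a_i)-\min_if_i\big).
\]
Hence $\partial_1\tilde m_2=\partial_2\tilde m_1=\partial_2m_1=\partial_1m_2$. So $m_2-\tilde m_2$ agrees almost everywhere with a function of $a_2,a_3$ alone. This function is $0$, because $m_2,\tilde m_2\to0$ as $a_1\to-\infty$. Since $\sum m_i=V=\sum\tilde m_i$ almost everywhere, (4.1) holds for $i=3$ too.

Now fix $i\ne j$, and let $\bar m_i,\bar m_j$ be the contact masses of the pair $u_i,u_j$. They dominate $m_i,m_j$ by Lemma 2.1(b). Letting the remaining variable tend to $\infty$ in (4.1), we obtain for almost every $(a_i,a_j)$
\[
|\{f_i+a_i\le f_j+a_j\}|\le\bar m_i(a_i,a_j),\qquad|\{f_j+a_j\le f_i+a_i\}|\le\bar m_j(a_i,a_j).
\]
The left hand sides add up to at least $V$, and the right hand sides generically add up to $V$. So both inequalities are equalities. By Definition 2.2, the first says that $f_j-f_i\sim\rho[u_i,u_j]$.
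\end{proof}

Triangles can be glued along their sides. Recall that a graph has a $K_4$ minor if it contains four disjoint connected subgraphs, any two of which are joined by an edge.

\begin{thm} % 4.3
Let $G$ be a finite simple graph without a $K_4$ minor, and for each vertex $x$ let $u_x\in\cE$. There are $f_x\in\cM$ such that $f_y-f_x\sim\rho[u_x,u_y]$ for every edge $xy$.
\end{thm}

The graph in Theorem 1.1 qualifies, since it has no cycle once the vertex $0$ is removed.

\begin{proof}
We use induction on the number of vertices. By Dirac's theorem \cite{Di}, a graph without a $K_4$ minor has a vertex $z$ of degree $\le2$. An isolated vertex causes no difficulty, so let $x,y$ be the neighbors of $z$, possibly $x=y$. Remove $z$, and join $x,y$ if they are distinct. The new graph is a minor of $G$, so it has no $K_4$ minor. Choose functions for it by induction, and let $\nu$ be their joint distribution.

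Let $(0,g,g')$ represent $(u_x,u_y,u_z)$, and let $\kappa_c$ be the conditional distribution of $g'$ given $g=c$. To a point $\xi$ distributed according to $\nu$ append the coordinate $\xi_z=\xi_x+\eta$, where $\eta$ is distributed according to $\kappa_{\xi_y-\xi_x}$. Since $\xi_y-\xi_x$ has the distribution of $g$, the pair $(\xi_y-\xi_x,\xi_z-\xi_x)$ has that of $(g,g')$. It remains to realize the resulting measure by functions on $(0,V)$.
\end{proof}

\section{Least action}

Weak geodesics are defined as in \cite[Definition 4.1]{L1}, with $\theta$ for $\omega$. A path $\gamma:(0,1)\to\psh(\theta)$ is a subgeodesic if $(s,x)\mapsto\gamma(\operatorname{Re}s)(x)$ is plurisubharmonic with respect to the pullback of $\theta$. The weak geodesic from $u$ to $v$ is the supremum of the subgeodesics whose limits at $0$ and $1$ are $\le u$ and $\le v$. It is extended by $\gamma(0)=u$, $\gamma(1)=v$, and other parameter intervals are obtained by rescaling.

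We recall the standard properties of this path when $u,v\in\cE$. Subgeodesics are convex in $t$, so $P(u,v)\le\gamma(t)\le(1-t)u+tv$, and $\gamma(t)\in\cE$ by (P4). The path $\gamma$ is itself a subgeodesic, and its restrictions to subintervals are weak geodesics. Finally, as in \cite{DR},
\[
\inf_{0<t<1}\big(\gamma(t)-t\tau\big)=P(u,v-\tau),\qquad\tau\in\bR.\tag{5.1}
\]
Here $\ge$ holds because $P(u,v-\tau)+t\tau$ is one of the competing subgeodesics. The reverse holds because the infimum is $\le u,v-\tau$, and is $\theta$--plurisubharmonic by Kiselman's minimum principle.

\begin{thm} % 5.1
If $L$ is an invariant convex Lagrangian, then (1.2) holds for all maps $u:[0,T]\to\cE$ and all partitions, with equality for weak geodesics. If $L$ is strictly convex where it is finite, and the two sides are finite and equal for all partitions with $N=2$, then $u$ is a weak geodesic.
\end{thm}

We need the conservation law, which in $\cE(X,\omega,0)$ is contained in \cite{L2}.

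\begin{lem} % 5.2
If $\gamma:[0,1]\to\cE$ is the weak geodesic from $u$ to $v$, then $\rho[\gamma(s),\gamma(t)]=(t-s)\rho[u,v]$ for $0\le s<t\le1$.
\end{lem}

\begin{proof}
It is enough to treat $s=0<t<1$. The general case then follows by Lemma 2.3, if we apply this case also to the geodesic from $\gamma(t)$ back to $u$. By (5.1)
\begin{align*}
A_\tau&:=P(u,v-\tau)=\inf_{0<r<1}(\gamma(r)-r\tau),\\
B_\tau&:=P(u,\gamma(t)-t\tau)=\inf_{0<r<t}(\gamma(r)-r\tau).
\end{align*}
We must show that the decreasing functions $\alpha(\tau)=\mu_{A_\tau}(A_\tau=u)$ and $\beta(\tau)=\mu_{B_\tau}(B_\tau=u)$ agree almost everywhere. As $A_\tau\le B_\tau\le u$, (P2) gives $\alpha\le\beta$.

Let $\sigma<\tau$ and $U=\{u+t\sigma<\gamma(t)\}$. At a point of $U$, the convex function $r\mapsto\gamma(r)-r\sigma$ is larger at $t$ than its limit at $0$, so it increases on $[t,1)$. Thus $A_\sigma=B_\sigma$ on $U$. The set $K=\{B_\tau=u>-\infty\}$ lies in $U$, and on it $A_\sigma=B_\sigma=B_\tau=u$. By (P1) and (P2)
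\[
\beta(\tau)=\mu_{B_\tau}(K)\le\mu_{B_\sigma}(K)=\mu_{A_\sigma}(K)\le\alpha(\sigma).
\]
Hence $\beta=\alpha$ wherever $\alpha$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem 5.1]
Apply Theorem 1.1 to $u_i=u(t_i)$. With $\tau_i=t_i-t_{i-1}$, (1.2) becomes
\[
\sum_i\tau_i\,L\Big(\frac{f_i-f_{i-1}}{\tau_i}\Big)\ge T\,L\Big(\frac{f_N-f_0}T\Big),
\]
which holds by convexity. For weak geodesics Lemma 5.2 gives equality.

For the last statement we can assume $T=1$. Let $v$ be the weak geodesic from $u(0)$ to $u(1)$. Fix $0<t<1$, and let $(f_1,f_2,f_3)$ represent $(u_1,u_2,u_3)=(u(0),u(t),u(1))$. Equality in (1.2) and strict convexity force $f_2=(1-t)f_1+tf_3$.

By (4.1), $m_2(a)=0$ for almost every $a$ with $a_2>(1-t)a_1+ta_3$, and by monotonicity for all such $a$. Then $\mu_{P_a}$ is carried by $K_1(a)\cup K_3(a)$, where $P_a=P(u_1+a_1,u_3+a_3)$. By (P6)
\[
P(u_1+a_1,u_3+a_3)\le P_a\le u(t)+a_2.
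\]
Take $a=(0,\var-t\tau,-\tau)$ and let $\var\to0$, to get $P(u_1,u_3-\tau)+t\tau\le u(t)$. By (5.1) and the convexity of $v$ in $t$, the supremum over $\tau$ of the left hand side is $v(t)$. So $v(t)\le u(t)$.

Let $(0,g,g')$ represent $(u(0),v(t),u(t))$. Then $g\le g'$ by Lemma 2.3, while $g\sim t\rho[u(0),u(1)]\sim g'$. Hence $g=g'$, that is, $\rho[u(t),v(t)]=0$. Lemma 2.3 now gives $u(t)\le v(t)$.
\end{proof}

\section{Action as an integral, and its convexity}

In this section $L$ is an invariant convex Lagrangian whose restriction to $L^1(0,V)$ is lower semicontinuous.

\begin{thm} % 6.1
Let $u:[0,T]\to\cE$ satisfy $u(s)\le u(t)+C|s-t|$ for all $s,t$. Suppose that for almost every $t$ the pointwise derivative $\dot u(t)$ exists $\mu_{u(t)}$--almost everywhere, and let $\dot u(t)^\star$ be its rearrangement with respect to $\mu_{u(t)}$. Then for any $w\in\cE$
\[
\int_0^TL(\dot u(t)^\star)\,dt\ge T\,L\Big(\frac{\rho[w,u(T)]-\rho[w,u(0)]}T\Big).
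\]
Equality holds if $w=u(0)$ and $u$ is a weak geodesic.
\end{thm}

The case $w=u(0)$ contains \cite[Theorem 8.1]{L1}. Indeed, a strongly continuous Lagrangian becomes lower semicontinuous on $L^1$ if we set it equal to $\infty$ on functions not bounded by $C$. The next theorem extends \cite[Theorem 9.1]{L1} in the same way.

\begin{thm} % 6.2
If $u,v:[0,1]\to\cE$ are weak geodesics and $\rho[u(t),v(t)]$ is integrable for $t=0,1$, then it is integrable for all $t$, and $L(\rho[u(t),v(t)])$ is a convex function of $t$.
\end{thm}

For $\xi,\eta\in L^1(0,V)$ write $\xi\prec\eta$ if for all $c\in\bR$
\[
\int(\xi-c)_+\le\int(\eta-c)_+\qquad\text{and}\qquad\int(c-\xi)_+\le\int(c-\eta)_+.\tag{6.1}
\]
This is the majorization of Hardy, Littlewood, and P\'olya. By Ryff's theorem \cite{R} it implies that $\xi$ is in the closed convex hull, in $L^1$, of the functions $\sim\eta$. Consequently $L(\xi)\le L(\eta)$. The following criterion is classical, cf.\ \cite{CSS}.

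\begin{lem} % 6.3
Suppose $f\sim f'$ and $g\sim g'$ are in $\cM$, $g-f$ is integrable, and
\[
|\{f\ge s,\,g\ge s'\}|\le|\{f'\ge s,\,g'\ge s'\}|\qquad\text{for all }s,s'.\tag{6.2}
\]
Then $g'-f'$ is integrable and $g'-f'\prec g-f$. In particular, $g^\star-f^\star\prec g-f$.
\end{lem}

\begin{proof}
Since $g\sim g'$, (6.2) gives $|\{f'<s\le g'-c\}|\le|\{f<s\le g-c\}|$. Integration over $s$ yields $\int(g'-f'-c)_+\le\int(g-f-c)_+$. Exchanging the roles of $f$ and $g$ yields the other half of (6.1). For $f'=f^\star$ and $g'=g^\star$, the right hand side of (6.2) is the smaller of $|\{f\ge s\}|$ and $|\{g\ge s'\}|$, so (6.2) holds.
\end{proof}

\begin{proof}[Proof of Theorem 6.1]
Let $r(t)=\rho[w,u(t)]-\rho[w,u(0)]$. By Lemma 2.3, $\rho[u(s),u(t)]$ is bounded by $C|t-s|$. Theorem 4.1 and Lemma 6.3 therefore give
\[
r(t)-r(s)\prec\rho[u(s),u(t)].\tag{6.3}
\]
In particular $r$ is a Lipschitz map into $L^2(0,V)$. So it is differentiable almost everywhere, and $r(T)=\int_0^T\dot r$.

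Let $\xi_h(t)$ be the rearrangement of $(u(t+h)-u(t))/h$ with respect to $\mu_{u(t)}$. As an element of $L^1$, it depends continuously on $t$ by (P5), and for almost every $t$ it tends to $\dot u(t)^\star$ as $h\to0$. Hence $L(\dot u(t)^\star)$ is measurable. For $h>0$ Lemma 2.3 gives
\[
\rho[u(t),u(t+h)]\le h\,\xi_h(t),\qquad\rho[u(t-h),u(t)]\ge h\,\xi_{-h}(t).\tag{6.4}
\]
Combine these with (6.3), divide by $h$, and let $h\to0$. For almost every $t$, the two inequalities in (6.4) yield the two inequalities in (6.1) with $\xi=\dot r(t)$ and $\eta=\dot u(t)^\star$. By Jensen's inequality, then,
\[
\int_0^TL(\dot u(t)^\star)\,dt\ge\int_0^TL(\dot r(t))\,dt\ge T\,L(r(T)/T).
\]
If $u$ is a weak geodesic, (6.4) and Lemma 5.2 show that $\dot u(t)^\star=\rho[u(0),u(T)]/T$ for almost every $t$.
\end{proof}

\begin{proof}[Proof of Theorem 6.2]
Let $0<t<1$, and suppose first that $u(0)=v(0)=w$. Let $(0,f,g)$ represent $(w,u(1),v(1))$, and let $(0,tf',tg')$ represent $(w,u(t),v(t))$. By Lemma 5.2, $f\sim f'$ and $g\sim g'$. By (5.1)
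\[
P\big(w,u(1)-s,v(1)-s'\big)\le P\big(w,u(t)-ts,v(t)-ts'\big)\le w.
\]
Now (P2) and (4.1) give (6.2) for almost all $(s,s')$, and by continuity from the left for all. Thus $\rho[u(t),v(t)]\prec t\rho[u(1),v(1)]$.

In general, let $z$ be the weak geodesic from $u(0)$ to $v(1)$. Apply what we have proved to $u,z$, and to $z,v$ with time reversed. Theorem 4.1 for the triple $u(t),z(t),v(t)$ then gives
\[
\rho[u(t),v(t)]\sim t\xi+(1-t)\eta,\qquad\text{where }\ \xi\prec\rho[u(1),v(1)],\quad\eta\prec\rho[u(0),v(0)].
\]
Integrability and the convexity inequality on $[0,1]$ follow. The same argument applies on subintervals.
\end{proof}

\section{Optimality}

\begin{thm} % 7.1
Given $f_0,\dots,f_N\in\cM$, there are $u_0^l,\dots,u^l_N\in\cE$ such that $\rho[u_i^l,u_j^l]\to(f_j-f_i)^\star$ almost everywhere, for all $i,j$. If the $f_i$ are bounded, these rises are uniformly bounded. If $\cE=\cE(X,\omega,0)$, we can take $u_i^l\in\cH$.
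\end{thm}

\begin{proof}
For decreasing functions, convergence almost everywhere is the same as convergence in measure. By a diagonal argument we can therefore assume that $(0,V)$ is partitioned into finitely many sets, of measures $V_k>0$, and that $f_i$ equals a constant $c_{ik}$ on the $k$'th set. Let $0<\delta<1$.

Pick distinct points $x_k\in X$ and a function $G$, smooth away from them, with a small logarithmic pole at each, such that $dd^cG\ge-\omega/2$. On disjoint neighborhoods of the $x_k$, replace $G$ by a regularized maximum of $G$ and $c_{ik}/\delta-C$, where $C$ is large. This produces $g_i\in C^\infty(X)$ with $dd^cg_i\ge-\omega/2$, and small disjoint balls $B_k\ni x_k$, such that
\[
\delta(g_j-g_i)=c_{jk}-c_{ik}\ \text{ on }B_k,\qquad\delta|g_j-g_i|\le\max_k|c_{jk}-c_{ik}|\ \text{ on }X.\tag{7.1}
\]

If $\cE=\cE(X,\omega,0)$, put $\psi_i=g_i\in\cH$, and use Yau's theorem \cite{Y} to find $v\in\cH$ with $\mu_v(B_k)\ge(1-\delta)V_k$ for all $k$.

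For general $\cE$, since $\phi$ has positive mass, there is $\chi\le\phi$ for which $\theta+dd^c\chi$ is a K\"ahler current \cite[Proposition 3.6]{DX}. Scaling $\omega$ at the outset, we can assume this current is $\ge\omega$. Put $\psi_i=\max(\chi+g_i,\phi-C')$, and replace $B_k$ by its subset on which $\chi+g_i>\phi-C'$ for all $i$. For large $C'$ these sets have positive volume. The Monge--Amp\`ere equation with a bounded density of total mass $V$ has a solution $v=\phi+O(1)$ \cite[Theorem A]{DDL2}. So we can arrange that $\mu_v(B_k)=V_k$.

In both cases the $\psi_i$ satisfy (7.1) where $\phi$ is finite. Let $u_i=(1-\delta)v+\delta\psi_i$. It lies in $\cH$ in the first case; in the second it lies in $\cE$, being $\phi+O(1)$. We have $u_j-u_i=c_{jk}-c_{ik}$ on $B_k$, and
\[
\mu_{u_i}(B_k)\ge(1-\delta)^n\mu_v(B_k)\ge(1-\delta)^{n+1}V_k.
\]
Hence, as $\delta\to0$, the rearrangements of $u_j-u_i$ with respect to $\mu_{u_i}$ and to $\mu_{u_j}$ both tend to $(f_j-f_i)^\star$. They are bounded by $\max_k|c_{jk}-c_{ik}|$, and by Lemma 2.3 the rise lies between them.
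\end{proof}

Theorems 1.1 and 7.1 together determine which Lagrangians, convex or not, obey an inequality of least action type.

\begin{cor} % 7.2
Let $L_0,\dots,L_N$ be real valued, invariant, and strongly continuous on $L^\infty(0,V)$. The inequality
\[
L_0(\rho[u_0,u_N])\le\sum_{i=1}^NL_i(\rho[u_{i-1},u_i])
\]
holds for all $u_0,\dots,u_N\in\cH$ if and only if $L_0(\xi_1+\dots+\xi_N)\le\sum_{i=1}^NL_i(\xi_i)$ for all bounded $\xi_i$.
\end{cor}

We finish by ruling out two stronger statements. First, the limit in Theorem 7.1 is needed, because $(f_j-f_i)^\star$ may have jumps.

\begin{prop} % 7.3
For $u,v\in\cE$ the function $\rho[u,v]$ is continuous.
\end{prop}

\begin{proof}
Otherwise there are generic points $(0,-\sigma)$ and $(0,-\tau)$, $\sigma<\tau$, at which the contact mass $m_1$ of $(u,v)$ takes the same value in $(0,V)$. The same then holds for $m_2$. Let $A=P(u,v-\sigma)$ and $B=P(u,v-\tau)$, so that $B\le A\le u$ and $A+\sigma\le B+\tau\le v$. By (P2)
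\[
1_{\{B=u\}}\,\mu_B\le1_{\{A=u\}}\,\mu_A,\qquad1_{\{A=v-\sigma\}}\,\mu_A\le1_{\{B=v-\tau\}}\,\mu_B.
\]
Comparing total masses, we see that both are equalities. So $\mu_A=\mu_B$, and $A-B$ is constant by (P6). But $A-B=0$ on $\{B=u\}$ and $A-B=\tau-\sigma$ on $\{A=v-\sigma\}$, and neither set is pluripolar.
\end{proof}

Second, the condition on the graph in Theorem 4.3 cannot be relaxed.

\begin{example} % 7.4
Let $X=\bP_1$ with the Fubini--Study form. The positive definite Hermitian forms $q$ on $\bC^2$ of determinant $1$ make up hyperbolic $3$--space, and each defines a potential $u_q=\log(q(z)/|z|^2)\in\cH$. If $q,q'$ are at hyperbolic distance $d$, then in suitable coordinates they are the members $t=0,1$ of the family $q_t=e^{td}|z_0|^2+e^{-td}|z_1|^2$. The path $u_{q_t}$ is a geodesic. Its initial velocity
\[
d\cdot\frac{|z_0|^2-|z_1|^2}{|z_0|^2+|z_1|^2}
\]
is uniformly distributed on $[-d,d]$ with respect to $\mu_{u_q}$. So $\rho[u_q,u_{q'}]$ has $L^2$ norm $d\sqrt{V/3}$.

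Take for $q_1,\dots,q_4$ the vertices of a nondegenerate hyperbolic triangle and the midpoint of one side. Suppose there were $f_i\in\cM$ with $f_j-f_i\sim\rho[u_{q_i},u_{q_j}]$ for all six pairs. After scaling, the functions $f_i-f_1$ would embed the four points isometrically in a Hilbert space. This is impossible, since a hyperbolic median is shorter than the median of the Euclidean triangle with the same sides.

Now let $G$ be any graph with a $K_4$ minor. Assign $u_{q_i}$ to all vertices of the $i$'th of its four connected subgraphs, and arbitrary potentials to the remaining vertices. Functions $f_x$ as in Theorem 4.3 would have to agree within each of these subgraphs, and so would give functions $f_1,\dots,f_4$ as above. The conclusion of Theorem 4.3 therefore fails for $G$.
\end{example}

\end{document}
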